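\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\free}{\ast_{\mathbb{C}}}

\begin{document}

\title[Non-uniqueness of embeddings of the Jiang--Su algebra]
{A short proof that unital embeddings of the Jiang--Su algebra are not unique}
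\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 46L08, 46L09, 46L35}
\keywords{Jiang--Su algebra, free product, MF algebra, Hilbert module, strict comparison}

\begin{abstract}
We give a short proof of Pagliero's theorem that the two copies of the Jiang--Su algebra $\calZ$ in the universal unital free product $\calZ\free\calZ$ are not approximately unitarily equivalent. The only topological input is the Euler class of a sum of hyperplane bundles over a product of projective spaces. The proof applies to every unital MF algebra other than $\C$, with no condition on the matrix sizes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this article is Problem~LXIII in the list of Schafhauser--Tikuisis--White \cite{STW25}, which asks whether a unital embedding of the Jiang--Su algebra $\calZ$ \cite{JS99} into a unital \Cs-algebra is unique up to approximate unitary equivalence. Pagliero recently showed that it is not.

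\begin{introtheorem}[{\cite[Theorem~A]{Pag26}}]\label{thm:A}
Let $\iota_0,\iota_1\colon\calZ\to\calZ\free\calZ$ be the inclusions of the two factors of the universal unital free product. Then $\iota_0$ is not approximately unitarily equivalent to $\iota_1$.
\end{introtheorem}

His proof, which is the only one we know of, compares two embeddings of $M_N$ into $C(\mathcal{PU}(N),M_N)$. Its key step is that there is no $\T$-equivariant map $\mathcal U(N)\to S^{2N-3}$ when $N$ is a prime power. This is imported from the work of Petrovi\'c and Prvulovi\'c \cite{PP13}, who compute the mod $p$ cohomological index of complex Stiefel manifolds. Accordingly, the general result \cite[Theorem~3.5]{Pag26} concerns matricial field (MF) algebras that are approximated by matrices of prime power size.

We give a proof that needs no Stiefel manifolds, index theory or primes. It yields the following inequality, in which the matrix sizes are arbitrary and one factor is not restricted at all.

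\begin{introtheorem}\label{thm:B}
Let $A$ be a unital \Cs-algebra and let $B$ be a unital MF algebra. If $a\in A_+$, and $b\in B_+$ is not invertible, then
\[
  \|\iota_0(a)-x^*\iota_1(b)x\|\geq\|a\|
  \qquad\text{for all }x\in A\free B.
\]
\end{introtheorem}

Theorem~\ref{thm:A} follows at once, as does the sharp distance formula of \cite[Theorem~3.5]{Pag26}, now for all MF algebras (Corollary~\ref{cor:distance}). We also recover the failure of strict comparison in $\calZ\free\calZ$, and we find that uniqueness fails even for targets that contain $\calO_2$ unitally.

The simplification comes from working with bundles of infinite rank. Both proofs use a bundle $E$ such that $E^{\oplus N}$ is trivial, while every section of $E^{\oplus(N-1)}$ has a zero. In \cite{Pag26}, $E$ is implicitly a line bundle. Its Euler class is then necessarily torsion, and the difficulty is to show that the $(N-1)$st power of this class survives. If $E$ is instead an infinite sum of line bundles $L_j$, it suffices for triviality that each $L_j^{\oplus N}$ have one nowhere vanishing section. We may then take hyperplane bundles over independent copies of $\CP^{N-1}$, for which both requirements are easy to check.

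Bundles of this kind are not new. Their use in \Cs-algebras goes back to Dixmier and Douady \cite{DD63}, and the Euler class argument is Villadsen's \cite{Vil98}. R{\o}rdam used it to show that $M_N(D)$ can be stable when no smaller matrix algebra over $D$ is \cite{Ror97}; see also \cite{Ror98}. Lemmas~\ref{lem:zero} and~\ref{lem:trivial} below are in substance his, and for $N=2$ they correspond to \cite[Proposition~4.5]{Ror03}. We prove both in full. From \cite{Pag26} we take the form of the inequality, the idea of testing it at a zero of a section, and the passage to ultraproducts. Comparison in universal free products of matrix algebras was studied earlier by R{\o}rdam and Villadsen \cite{RV98}. Our contribution is the observation that R{\o}rdam's bundles carry representations of $A\free M_N$ that settle the uniqueness problem.

The second part of \cite{Pag26} proves a separate, positive result for selfless targets, which we do not treat.

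\subsection*{Statement on the use of AI}
The proofs and the text of this article were produced by an AI system.

\section{Preliminaries}

We fix conventions and list the textbook facts that enter the proof of Theorem~\ref{thm:B}. Unital \Cs-algebras are nonzero, and need not be separable.

\subsection{Free products and MF algebras}\label{sec:MF}
We write $\iota_0\colon A\to A\free B$ and $\iota_1\colon B\to A\free B$ for the canonical maps into the universal unital free product. Thus any two unital $\ast$-homomorphisms from $A$ and $B$ into a common \Cs-algebra extend to $A\free B$.

As in \cite{Pag26}, a unital \Cs-algebra is called \emph{MF} if it admits a unital embedding into a norm ultraproduct $\prod_\omega M_{N_i}$. The UHF algebra $M_{2^\infty}$ is MF: the trace-preserving conditional expectations onto the subalgebras $M_{2^n}$ converge pointwise to the identity, so they induce an embedding into $\prod_\omega M_{2^n}$ for any free ultrafilter $\omega$ on $\mathbb N$. Since $M_{2^\infty}\otimes\calZ\cong M_{2^\infty}$ by \cite[Corollary~6.3]{JS99}, the algebra $\calZ$ embeds unitally into $M_{2^\infty}$, and is MF too.

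\subsection{Hilbert modules}
Our reference is \cite{Lan95}. Inner products are linear in the second variable, $\calL(E)$ is the \Cs-algebra of adjointable operators on a Hilbert module $E$, and $\cong$ means unitary equivalence. The direct sum $\bigoplus_jE_j$ consists of the families $(s_j)_j$ for which $\sum_j\langle s_j,s_j\rangle$ converges in norm. If $V\colon E\to E'$ is an adjointable isometry, then $E'\cong E\oplus(1-VV^*)E'$, so $E$ is a direct summand of $E'$.

\subsection{The Euler class}\label{sec:euler}
The Euler class of complex vector bundles satisfies $e(V\oplus W)=e(V)e(W)$, and it vanishes on any bundle with a nowhere vanishing continuous section \cite[\S9]{MS74}. Let $I$ be a finite set, and let $H_j$ be the pull-back to $(\CP^{N-1})^I$ of the hyperplane bundle on the $j$th factor. By \cite[\S14]{MS74} and the K\"unneth formula,
\begin{equation}\label{eq:ring}
  H^*\big((\CP^{N-1})^I;\mathbb Z\big)
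  =\mathbb Z[y_j: j\in I]/(y_j^N: j\in I),
  \qquad y_j=e(H_j).
\end{equation}

\section{The obstruction}\label{sec:obstruction}

\begin{notation}\label{not:modules}
Fix $N\geq1$ and an infinite set $J$. Let $S$ be the unit sphere of $\C^N$. The group $\T^J$ acts on the compact space $\Omega=S^J$ by $(\lambda z)_j=\lambda_jz_j$. For $j\in J$, put
\begin{align*}
  R&=\{f\in C(\Omega)\mid f(\lambda z)=f(z)
       \text{ for all }\lambda\in\T^J,\ z\in\Omega\},\\
  L_j&=\{f\in C(\Omega)\mid f(\lambda z)=\lambda_jf(z)
       \text{ for all }\lambda\in\T^J,\ z\in\Omega\}.
\end{align*}
Then $R$ is a unital \Cs-algebra, and $L_j$ is a Hilbert $R$-module with inner product $\langle f,g\rangle=\bar fg$. We consider the two Hilbert $R$-modules
\[
  E=\bigoplus_{j\in J}L_j,
  \qquad
  F=\bigoplus_{j\in J}R=\ell^2(J)\otimes R.
\]
\end{notation}

The first lemma says that every element of $E^{\oplus(N-1)}$ vanishes somewhere.

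\begin{lemma}\label{lem:zero}
Any family of functions $f_{j,k}\in L_j$, indexed by $j\in J$ and $1\leq k\leq N-1$, has a common zero in $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $N\geq2$. By compactness, it is enough to find a common zero of the $f_{j,k}$ with $j$ in a given finite set $I\subseteq J$. Fix the coordinates outside $I$ arbitrarily. Each of these $f_{j,k}$ then becomes a continuous section of $H_j$ over $S^I/\T^I=(\CP^{N-1})^I$. Together they form a section of $\bigoplus_{j\in I}H_j^{\oplus(N-1)}$. This bundle has Euler class $\prod_{j\in I}y_j^{N-1}$, which is nonzero by \eqref{eq:ring}. Hence the section has a zero.
\end{proof}

One more copy of $E$ makes the module trivial. The proof is the Eilenberg swindle, in the form known as Pe{\l}czy\'nski's decomposition method.

\begin{lemma}\label{lem:trivial}
We have $E^{\oplus N}\cong F$.
\end{lemma}

\begin{proof}
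Put $G=E^{\oplus N}$. Since $J$ is infinite, any nonempty finite or countable sum of copies of $F$ is isomorphic to $F$. The coordinate functions $z_{j,1},\dots,z_{j,N}$ of the $j$th sphere belong to $L_j$ and satisfy $\sum_k|z_{j,k}|^2=1$. Therefore
\[
  R\to L_j^{\oplus N},\quad r\mapsto(z_{j,k}r)_k,
  \qquad\text{and}\qquad
  L_j\to R^{\oplus N},\quad f\mapsto(\bar z_{j,k}f)_k,
\]
are isometries, with adjoints $(f_k)_k\mapsto\sum_k\bar z_{j,k}f_k$ and $(r_k)_k\mapsto\sum_kz_{j,k}r_k$. Summing over $j$, we see that $F$ is a direct summand of $G$, and that $G$ is a direct summand of $F^{\oplus N^2}\cong F$. Write $G\cong F\oplus P$ and $F\cong G\oplus Q$. Then
\[
  G\cong F\oplus F\oplus P\cong G\oplus F
   \cong G\oplus(G\oplus Q)^{\oplus\infty}
   \cong(G\oplus Q)^{\oplus\infty}\cong F.
  \qedhere
\]
\end{proof}

Thus $M_N$ and $B(\ell^2(J))$ act unitally on the same module. This proves Theorem~\ref{thm:B} for matrix algebras.

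\begin{lemma}\label{lem:matrix}
Let $A$ be a unital \Cs-algebra, let $a\in A_+$, and let $b\in(M_N)_+$ be singular. Then
$\|\iota_0(a)-x^*\iota_1(b)x\|\geq\|a\|$ for all $x\in A\free M_N$.
\end{lemma}

\begin{proof}
Choose an infinite set $J$, a unital representation $\rho$ of $A$ on $\ell^2(J)$, and a unit vector $\xi$ with $\langle\xi,\rho(a)\xi\rangle=\|a\|$. For instance, take an infinite multiple of the GNS representation of a state that norms $a$. By Lemma~\ref{lem:trivial}, there is a unitary $U\colon\ell^2(J)\otimes R\to E^{\oplus N}$. Let $A$ act on $E^{\oplus N}$ by $U(\rho(\cdot)\otimes1)U^*$, and let $M_N$ act on it by matrix multiplication. These actions extend to a unital $\ast$-homomorphism
\[
  \pi\colon A\free M_N\to\calL(E^{\oplus N}).
\]
The element $s=U(\xi\otimes1)$ satisfies $\langle s,s\rangle=1$ and $\langle s,\pi(\iota_0(a))s\rangle=\|a\|1$.

Diagonalising $b$, write $b=c^*c$, where the last row of $c\in M_N$ is zero. Then $t=\pi(\iota_1(c)x)s$ lies in $E^{\oplus(N-1)}\oplus0$. By Lemma~\ref{lem:zero}, all components of $t$ vanish at some $z\in\Omega$, so $\langle t,t\rangle(z)=0$. Hence
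\begin{align*}
  \|\iota_0(a)-x^*\iota_1(b)x\|
  &\geq\big|\big\langle s,\pi\big(\iota_0(a)-x^*\iota_1(b)x\big)s\big\rangle(z)\big|\\
  &=\big|\,\|a\|-\langle t,t\rangle(z)\big|=\|a\|.
  \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Regard $B$ as a unital subalgebra of $\prod_\omega M_{N_i}$, and lift $b$ to a bounded family $(b_i)_i$ of positive matrices. The least eigenvalue $\varepsilon_i$ of $b_i$ tends to $0$ along $\omega$, since otherwise $b$ would be invertible in the ultraproduct, and hence in $B$. Replacing $b_i$ with $b_i-\varepsilon_i1$, we may assume that every $b_i$ is singular.

The inclusions of $A$ and $M_{N_i}$ into $A\free M_{N_i}$ induce a unital $\ast$-homomorphism
\[
  q\colon A\free B\to\prod_\omega(A\free M_{N_i}).
\]
Let $(x_i)_i$ be a lift of $q(x)$. Since $q$ is contractive, Lemma~\ref{lem:matrix} gives
\[
  \|\iota_0(a)-x^*\iota_1(b)x\|
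  \geq\lim_{i\to\omega}\|\iota_0(a)-x_i^*\iota_1(b_i)x_i\|
  \geq\|a\|.
  \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:distance}
Let $A\not\cong\C$ be a unital MF algebra, and let $h\in A_+$ be non-invertible and of norm one. Then every unitary $w\in A\free A$ satisfies
\[
  \|w\iota_0(h)w^*-\iota_1(h)\|=1.
\]
Consequently, $\iota_0$ is not approximately unitarily equivalent to $\iota_1$.
\end{corollary}

\begin{proof}
The norm is at least $1$ by Theorem~\ref{thm:B}, applied with $a=b=h$ and $x=w$. It is at most $1$ because both terms are positive contractions. Finally, such an $h$ exists: take a non-scalar self-adjoint element, subtract the minimum of its spectrum, and normalise.
\end{proof}

Since $\calZ$ is MF by Section~\ref{sec:MF}, this proves Theorem~\ref{thm:A}.

\begin{remark}
Even the Euler class can be replaced by Stokes' theorem, through the classical cup-length argument of Lusternik--Schnirelmann theory. Suppose that the sections $f_{j,k}$ in the proof of Lemma~\ref{lem:zero} have no common zero on $Y=(\CP^{N-1})^I$. After a small perturbation, they are smooth. The Fubini--Study form $\eta_j$ of the $j$th factor is a multiple of the curvature of $H_j$, so $\eta_j=d\beta_{j,k}$ on the open set $U_{j,k}$ where $f_{j,k}$ trivialises $H_j$. Choose smooth functions $\chi_{j,k}$, compactly supported in $U_{j,k}$, such that near each point of $Y$ one of them is identically $1$. Then the wedge product of all the forms $\eta_j-d(\chi_{j,k}\beta_{j,k})$ is zero. It follows that the volume form $\bigwedge_j\eta_j^{N-1}$ of the closed manifold $Y$ is exact, contradicting Stokes' theorem.
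\end{remark}

We close with two further consequences of Theorem~\ref{thm:B}. The first uses the freedom in the choice of $A$.

\begin{corollary}
The properly infinite \Cs-algebra $\calO_2\free\calZ$ admits two unital embeddings of $\calZ$ that are not approximately unitarily equivalent.
\end{corollary}

\begin{proof}
There are unital inclusions $\calZ\subseteq M_{2^\infty}\subseteq\calO_2$, by Section~\ref{sec:MF} and \cite{Cun77}. Theorem~\ref{thm:B}, with $a=b$ a nonzero, non-invertible element of $\calZ_+$, shows that $\iota_0|_{\calZ}$ and $\iota_1$ are as required.
\end{proof}

The second is \cite[Corollary~3.7]{Pag26}. Strict comparison is understood as in that article. By \cite[Propositions~4.2 and~6.2]{ERS11}, it is equivalent to almost unperforation of the Cuntz semigroup, which is the condition that $(n+1)u\leq nv$ implies $u\leq v$.

\begin{corollary}
Strict comparison of positive elements fails in $\calZ\free\calZ$.
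\end{corollary}

\begin{proof}
Let $b\in\calZ_+$ be nonzero and non-invertible. As $\calZ$ is simple, $[1]\leq n[b]$ in $\Cu(\calZ)$ for some $n\geq1$. By Glimm's lemma (see \cite[Section~3]{RR13}), the cone $C_0((0,1])\otimes M_{n+1}$ has a nonzero $\ast$-homomorphism into any \Cs-algebra with an irreducible representation of dimension at least $n+1$, and in particular into $\calZ$. The image $a$ of $\mathrm{id}\otimes e_{11}$ is nonzero and satisfies $(n+1)[a]\leq[1]$. Thus
\[
  (n+1)[\iota_0(a)]\leq[1]\leq n[\iota_1(b)]
  \qquad\text{in }\Cu(\calZ\free\calZ).
\]
If $[\iota_0(a)]\leq[\iota_1(b)]$, then compressing to the first corner of the stabilisation gives $x_m\in\calZ\free\calZ$ with $x_m^*\iota_1(b)x_m\to\iota_0(a)$. This contradicts Theorem~\ref{thm:B}.
\end{proof}

\end{document}
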